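# Generic resonant states of expanding maps: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jézéquel proved that the resonances of a generic smooth expanding map are simple and that, in large enough degree, its resonant states have the generic properties of smooth functions. His proof uses linear response, tame estimates and the Nash–Moser theorem. We give a short proof, with the same degree bound, that uses none of these. We choose the new eigenfunctions first and then solve exactly for the map, by the finite-dimensional implicit function theorem. We also show that, in every degree, finitely many resonances other than 1 can be perturbed arbitrarily, subject to conjugation symmetry.

## 1. Results

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$, with volume $dx$. Let $\operatorname{Exp}(M)$ be the open subset of $C^\infty(M,M)$ formed by the expanding maps. These maps are coverings, and the number of sheets $\deg T$ is locally constant. For any smooth covering $S:M\to M$, put
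$$S_*f(x)=\sum_{Sy=x}\frac{f(y)}{|\det DS(y)|}.$$

The *resonances* of $T\in\operatorname{Exp}(M)$ are the nonzero eigenvalues of $T_*$ on $C^\infty(M,\mathbb C)$. The eigenfunctions are the *resonant states*, and multiplicity means algebraic multiplicity. We quote one classical result of spectral theory ([R]; see also [B, Chapter 2]).

> **(R)** For each $\varepsilon>0$ there are finitely many resonances of modulus $\ge\varepsilon$. The generalized eigenspace of a resonance is finite-dimensional, and is the range of a continuous projection commuting with $T_*$. The number 1 is a simple resonance with a positive state, and no resonance has larger modulus.

Fix $\delta\in(0,1]$, $n_0\in\{0,1\}$ and integers $n_1,n_2\ge0$, with $r=n_0+n_1+2n_2\ge1$. A tuple of resonances of modulus $\ge\delta$ is *admissible* if it consists of:

- $n_0$ entries equal to 1;
- then $n_1$ distinct real entries different from 1;
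- then $n_2$ non-real entries, no two of which are equal or conjugate.

If the entries are simple, the *data* of the tuple are its eigenlines (real lines for real entries) and its entries other than 1. They form a point of
$$\mathcal X=PC^\infty(M,\mathbb R)^{n_0}\times PC_0^\infty(M,\mathbb R)^{n_1}\times PC_0^\infty(M,\mathbb C)^{n_2}\times\mathbb R^{n_1}\times\mathbb C^{n_2}.$$
Here the subscript $0$ means zero integral, and $P$ denotes the space of lines with the quotient topology.

Let $\mathcal S\subset\operatorname{Exp}(M)$ be the set of maps whose resonances of modulus $\ge\delta$ are all simple.

**Theorem A.** *Let $U\subset\mathcal X$ be open and dense, and let $\mathcal E$ be the set of expanding maps of degree at least $d+r$. Let $\mathcal U$ be the set of $T\in\mathcal E$ such that every admissible tuple consists of simple resonances and has its data in $U$.*

1. *$\mathcal S$ is open and dense in $\operatorname{Exp}(M)$.*
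2. *$\mathcal U\cap\mathcal S$ is open and dense in $\mathcal E$.*
3. *If $n_2=0$ and $n_1\le1$, then $\mathcal U$ itself is open. If $n_1=n_2=0$, the degree restriction can also be dropped.*

Call a real state of a real resonance *regular* if it is a Morse function with $0$ as a regular value. Call a state of a non-real resonance *regular* if $0\in\mathbb C$ is a regular value.

**Theorem B.** *The maps in $\mathcal S$ whose resonances of modulus $\ge\delta$ all have regular states form an open dense subset of $\operatorname{Exp}(M)$.*

### Previous work

These results are due to Jézéquel [J], whose proof is the only one I know of. Theorem A(2) is his main theorem [J, Theorem 6], of which his Theorems 4 and 5 are special cases. Theorems A(1) and B are his Theorems 1 and 2. The last assertion of A(3) gives his Theorem 3, since the positive probability densities form an open subset of $PC^\infty(M,\mathbb R)$. The linearized problem for the invariant density had been solved in [GP] and [K].

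One point of the original statement needs correcting. In [J, Theorem 6], $\mathcal U$ itself is said to be open in all cases. This can fail at a map with a multiple resonance that belongs to no admissible tuple, as the example in Section 7 shows. Intersecting with $\mathcal S$ restores openness and strengthens the density assertion.

### What is new

The contribution of this paper is the proof. It never differentiates a resonance or a resonant state with respect to the map.

| Step | In [J] | Here |
|---|---|---|
| Realizing nearby data | Tame resolvent estimates and Nash–Moser (§§6.1–6.2) | $r$ equations in $r$ real unknowns (Lemma 1) |
| Simplicity | Supports of coresonant states and variation of Jordan blocks (§3) | Perturbing a matrix (Proposition 4) |
| The degree bound | A deformation lemma, rank strata and removal of bad points one at a time (§§4, 6.3) | General position in a linear space, for a fixed map (Lemmas 5 and 6) |
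| Dependence on the map | Spectral stability and linear response (§2.2) | Arzelà–Ascoli (Lemma 8) |

Proposition 4 also appears to be new, since it needs neither simplicity nor a degree bound.

Three ideas come from [J], where they are used for the linearized problem: the spanning condition below, the passage to distant non-periodic preimages, and the use of functions killed by a power of $T_*$. No result of [J] is used. Changing one coordinate at a time, as in Lemma 1, goes back to Moser's first proof of his theorem on volume forms [M].

**Conventions.** Functions are smooth and convergence is in $C^\infty$. Assertions about sequences are meant for all large $n$. The operator $S_*$ acts componentwise on vector-valued functions, so it commutes with constant matrices. It preserves integrals and satisfies $(S\circ S')_*=S_*S'_*$. The function $S_*f$ depends continuously on $(S,f)$. In Sections 2–4, $r\ge1$ is arbitrary.

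## 2. Solving for the map

Let $F:M\to\mathbb R^r$. We say that $(S,F)$ *spans over $x$* if the vectors $F(y)$, $y\in S^{-1}x$, span $\mathbb R^r$. This is an open condition on $(S,F,x)$. We say that $(S,F)$ *spans* if it spans over every point.

A *box* is a closed cube in a chart in which $dx$ is Lebesgue measure. Such charts exist near every point: replace the first coordinate of any chart by a primitive of the volume density in that coordinate.

**Lemma 1.** *Suppose that $(S,F)$ spans. Let $G_n\to F$ and $D_n\to0$, with $\int D_n=0$. Then there are diffeomorphisms $\psi_n\to\mathrm{id}$ of $M$ such that*
$$S_*(\psi_{n*}G_n-G_n)=D_n.$$
*If all $D_n$ are supported in a box $B$, we can take $\psi_n=\mathrm{id}$ outside $S^{-1}B$.*

*Proof.* Cover $M$ by the interiors of finitely many boxes $Q$ with the following property: near $Q$, there are inverse branches $g_1,\dots,g_r$ of $S$ such that $F(g_1x),\dots,F(g_rx)$ is always a basis.

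*Step 1: one direction.* Suppose that $D_n=\partial_jh_n$ in the coordinates of one such $Q$, where $h_n\to0$ is supported in $Q$. Put $A_{i,n}=(G_n\circ g_i)\,|\det Dg_i|$. For $x$ near $Q$, consider the equation
$$\sum_{i=1}^r\int_0^{u_i}A_{i,n}(x+te_j)\,dt=h_n(x)\tag{1}$$
in the unknown $u\in\mathbb R^r$.

The left side converges in $C^\infty$ as a function of $(x,u)$, and it vanishes at $u=0$. Its $u$-derivative there has columns $A_{i,n}(x)$, so it converges to an invertible matrix. The implicit function theorem therefore applies uniformly in $x$ and $n$, and gives a unique small solution $u_n(x)$. This solution is smooth, vanishes where $h_n$ does, and tends to $0$ uniformly. By implicit differentiation, all its derivatives converge to those of the solution of the limiting equation, which is $0$.

Hence the maps $\phi_{i,n}(x)=x+u_{i,n}(x)e_j$ are diffeomorphisms. They tend to the identity and equal it outside $\operatorname{supp}h_n$. Substituting $u_n(x)$ in (1) and differentiating in $x_j$ gives
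$$\sum_{i=1}^r\Big((A_{i,n}\circ\phi_{i,n})\det D\phi_{i,n}-A_{i,n}\Big)=D_n,\tag{2}$$
because $\det D\phi_{i,n}=1+\partial_ju_{i,n}$.

Let $\psi_n=g_i\circ\phi_{i,n}^{-1}\circ S$ on each of the disjoint sets $g_i(Q)$, and let $\psi_n=\mathrm{id}$ elsewhere. The inverse branches of $S\circ\psi_n$ are those of $S$, with $g_i$ replaced by $g_i\circ\phi_{i,n}$. So (2) is the required identity. Moreover, $\psi_n=\mathrm{id}$ outside $S^{-1}(\operatorname{supp}h_n)$.

*Step 2: the general case.* Componentwise, $D_n=\operatorname{div}Y_n$ with $Y_n=\nabla\Delta^{-1}D_n\to0$.

If the $D_n$ are supported in a box $B=I^d$, we instead choose $Y_n\to0$ supported in $B$, as in the Poincaré lemma. Fix $\eta$ supported in $I$ with integral 1, and put
$$P_jD=\eta(x_1)\cdots\eta(x_j)\int D\,dx_1\cdots dx_j.$$
Then $P_0D_n=D_n$ and $P_dD_n=0$. The function $P_{j-1}D_n-P_jD_n$ has zero integral in $x_j$. Take its compactly supported primitive in $x_j$ as the $j$-th component of $Y_n$.

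In either case, split $Y_n$ with a partition of unity subordinate to the boxes $Q$. This writes $D_n$ as a sum of a fixed number of terms of the kind treated in Step 1. Apply Step 1 to these terms in turn, each time replacing $G_n$ by its push-forward under the diffeomorphism just found. This push-forward still tends to $F$. The composition of the diffeomorphisms is the required $\psi_n$. ∎

An *eigenframe* is a triple $(T,F,\Lambda)$ in which $T\in\operatorname{Exp}(M)$, the function $F:M\to\mathbb R^r$ has linearly independent components, $\Lambda\in GL_r(\mathbb R)$, and
$$T_*F=\Lambda F.$$
The eigenvalues of $\Lambda$ are then resonances of $T$. Integrating the equation gives $(\Lambda-I)\int F=0$.

**Corollary 2.** *Let $(T,F,\Lambda)$ be an eigenframe such that $(T,F)$ spans. If $F_n\to F$, $\Lambda_n\to\Lambda$ and $(\Lambda_n-I)\int F_n=0$, then there are maps $T_n\to T$ with $T_{n*}F_n=\Lambda_nF_n$.*

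*Proof.* Apply Lemma 1 with $S=T$, $G_n=F_n$ and $D_n=(\Lambda_n-T_*)F_n$. Put $T_n=T\circ\psi_n$. ∎

## 3. Correcting a localized error

We use two elementary facts about an expanding map $T$.

**(E1)** *If $W$ is open and nonempty, then $T^\ell W=M$ for all large $\ell$.* Indeed, fix $w\in W$ and join $T^\ell w$ to any given point by a path of length at most $\operatorname{diam}M$. Its lift starting at $w$ is exponentially short, so it ends in $W$. In particular, $\deg T\ge2$.

**(E2)** *There are at most countably many periodic points, and each fibre of $T$ contains at most one.* Indeed, the fixed points of $T^\ell$ are nondegenerate, hence isolated, and $T$ is injective on its periodic points. In particular, every point has a non-periodic preimage.

For every eigenframe, $(T^N,F)$ spans for some $N\ge1$. To see this, note that $F(M)$ spans $\mathbb R^r$. So there are nonempty open sets $W_1,\dots,W_r$ such that $F(w_1),\dots,F(w_r)$ is a basis whenever $w_i\in W_i$. Now apply (E1) to each $W_i$.

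Call a box $B$ an *$N$-base* if $B,T^{-1}B,\dots,T^{-N}B$ are pairwise disjoint. A small enough box around a non-periodic point is an $N$-base, so every nonempty open set contains one.

The next lemma turns an approximate eigenframe into an exact one, in any degree.

**Lemma 3.** *Let $(T,F,\Lambda)$ be an eigenframe such that $(T^N,F)$ spans, and let $B$ be an $N$-base. Let $G_n\to F$ and $\Lambda_n\to\Lambda$. Suppose that the errors $D_n=(\Lambda_n-T_*)G_n$ have zero integral and are supported in $B$. Then there are eigenframes $(T_n,F_n,\Lambda_n)\to(T,F,\Lambda)$ such that:*

- *$T_n=T\circ\psi_n$, where $\psi_n$ is a diffeomorphism equal to the identity outside $T^{-N}B$;*
- *$F_n=G_n$ outside $T^{-1}B\cup\dots\cup T^{-N}B$.*

*Proof.* We have $D_n\to0$. Lemma 1 for $S=T^N$ gives $\psi_n\to\mathrm{id}$, equal to the identity outside $T^{-N}B$, such that $E_n=\psi_{n*}G_n-G_n$ satisfies $T_*^NE_n=\Lambda_n^{N-1}D_n$. Put
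$$T_n=T\circ\psi_n,\qquad F_n=G_n+\sum_{j=1}^{N-1}\Lambda_n^{-j}T_*^jE_n.$$
Then $T_n\to T$ and $F_n\to F$.

The $j$-th term of the sum is supported in $T^{-(N-j)}B$, where $\psi_n$ is the identity. Hence $\psi_{n*}F_n=F_n+E_n$, and
$$T_{n*}F_n=T_*G_n+\sum_{j=1}^{N}\Lambda_n^{1-j}T_*^jE_n=(\Lambda_nG_n-D_n)+\Lambda_n(F_n-G_n)+D_n=\Lambda_nF_n.\qquad∎$$

**Proposition 4.** *Let $(T,F,\Lambda)$ be an eigenframe with $\int F=0$. For any real matrices $\Lambda_n\to\Lambda$, there are eigenframes $(T_n,F_n,\Lambda_n)\to(T,F,\Lambda)$.*

*Proof.* Choose $N$ and $B$ as in Lemma 3, and a nonzero function $\chi\ge0$ supported in $B$. By (E1), $T_*^\ell\chi>0$ for some $\ell\ge1$. The function
$$R_n=\chi\cdot\left(\frac{(\Lambda_n-\Lambda)F}{T_*^\ell\chi}\right)\circ T^\ell$$
tends to $0$ and is supported in $B$. It satisfies $T_*^\ell R_n=(\Lambda_n-\Lambda)F$, so it has zero integral. Put
$$G_n=F+\sum_{j=0}^{\ell-1}\Lambda_n^{\ell-1-j}T_*^jR_n.$$
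By telescoping,
$$(\Lambda_n-T_*)G_n=(\Lambda_n-\Lambda)F+\Lambda_n^\ell R_n-T_*^\ell R_n=\Lambda_n^\ell R_n.$$
So Lemma 3 applies. ∎

## 4. Spanning is a dense condition

Fix an eigenframe $(T,F,\Lambda)$ and a box $B$. In view of Lemma 3, we consider perturbations of $F$ in the linear space
$$\mathcal H=\{H:M\to\mathbb R^r\ :\ (\Lambda-T_*)H\text{ has zero integral and is supported in }B\}.$$
Call a finite set $Y\subset M$ *free* if the germs of $H\in\mathcal H$ at the points of $Y$ can be prescribed arbitrarily.

**Lemma 5.**

*(a) If $Tx$ is not periodic, then $Y=T^{-1}x$ is free.*

*(b) For any $x$ and any $y_0\in T^{-1}x$ with $y_0\ne x$, the set $Y=T^{-1}x\setminus\{y_0\}$ is free.*

*Proof.* Fix $y\in Y$. We first construct two backward orbits $a_0,\dots,a_\ell$ and $b_0,\dots,b_\ell$, meaning that $Ta_j=a_{j-1}$ and $Tb_j=b_{j-1}$. They will have these properties:

- $a_0=b_0$, and $a_\ell,b_\ell$ lie in the interior of $B$;
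- exactly one entry of the list $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ lies in $Y$, and it is an entry $a_i=y$.

We specify the orbits up to index 2. By (E1), they can then be prolonged to end in the interior of $B$ at a common time $\ell$.

In case (a), take $a_0=b_0=Tx$, $a_1=x$, $a_2=y$, $b_1\ne x$, and any $b_2$. The sets $T^{-j}(Tx)$ are pairwise disjoint, so only entries of index 2 can lie in $Y$. Also $b_2\notin Y$, since $b_1\neq x$.

In case (b), take $a_0=b_0=x$, $a_1=y$, $b_1=y_0$, and choose $a_2,b_2$ non-periodic. If $y=x$, choose $a_2=y_0$, which is non-periodic by (E2). Then $b_1,a_2,b_2\notin Y$. If $a_j\in Y$ for some $j\ge3$, then $a_{j-1}=x=a_0$, so $a_2$ lies on a periodic orbit. This is a contradiction. The same argument applies to $b_j$.

Now let $u$ be an $\mathbb R^r$-valued function supported in a small neighbourhood of $a_0$. Let $u_j$ and $v_j$ be the functions supported near $a_j$ and $b_j$ respectively such that $T_*^ju_j=T_*^jv_j=u$. Put
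$$H=\sum_{j=1}^{\ell}\Lambda^j(u_j-v_j).$$
Since $T_*u_j=u_{j-1}$, $T_*v_j=v_{j-1}$ and $u_0=v_0$, we get
$$(\Lambda-T_*)H=\Lambda^{\ell+1}(u_\ell-v_\ell).$$
So $H\in\mathcal H$. It vanishes near $Y\setminus\{y\}$. Near $y$ it equals $\Lambda^iu_i$, whose germ is arbitrary. Summing over $y\in Y$ proves the lemma. ∎

**Lemma 6.** *If $k=\deg T\ge d+r$, there are arbitrarily small $H\in\mathcal H$ such that $(T,F+H)$ spans.*

*Proof.* We first treat the countable set $X_0=\{x: Tx\text{ is periodic}\}$. Since $k-1\ge r$, Lemma 5(b) gives, for every $x\in M$, an element of $\mathcal H$ that spans over $x$, and hence over nearby points. By compactness, these elements can be taken in one finite-dimensional space $V_0\subset\mathcal H$.

For each $x$, some $r\times r$ minor of $\big((F+H)(y)\big)_{Ty=x}$ is then a nonzero polynomial in $H\in V_0$. So almost every $H_0\in V_0$ makes $G=F+H_0$ span over all of $X_0$. Fix an arbitrarily small such $H_0$.

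The set $Z$ of points over which $G$ does not span is compact and disjoint from $X_0$. By Lemma 5(a) and compactness, there are an open set $W\supset Z$ and a finite-dimensional space $V\subset\mathcal H$ whose elements take arbitrary values on $T^{-1}x$, for each $x\in W$. Consider
$$\Sigma=\{(H,x,c)\in V\times W\times\mathbb S^{r-1}\ :\ c\cdot(G+H)(y)=0\text{ for all }y\in T^{-1}x\}.$$
In terms of local inverse branches, $\Sigma$ is defined by $k$ equations whose derivatives in $H$ are independent. So it is empty or a manifold of dimension
$$\dim V+d+(r-1)-k<\dim V.$$
Its projection to $V$ therefore has measure zero.

For $H$ outside this projection, $G+H$ spans over $W$. If $H$ is also small, then $G+H$ still spans over the compact set $M\setminus W$. ∎

**Proposition 7.** *If $\deg T\ge d+r$, every eigenframe $(T,F,\Lambda)$ is a limit of eigenframes $(T',F',\Lambda)$ such that $(T',F')$ spans.*

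*Proof.* Choose $N$ such that $(T^N,F)$ spans. Cover $M$ by finitely many compact sets $K$, each so small that
$$K\cup TK\cup\dots\cup T^{N-1}K\ne M.$$
Both conditions persist under small perturbations of $(T,F)$, and so does spanning over a compact set. We can therefore treat the sets $K$ one after another. It suffices to obtain spanning over one $K$ by an arbitrarily small perturbation.

Choose an $N$-base $B$ disjoint from $K\cup\dots\cup T^{N-1}K$. Lemma 6 gives $H_n\to0$ in $\mathcal H$ such that $(T,F+H_n)$ spans. Apply Lemma 3 with $G_n=F+H_n$ and $\Lambda_n=\Lambda$.

The compact set $T^{-1}B\cup\dots\cup T^{-N}B$ is disjoint from $T^{-1}K$. Hence $T_n^{-1}K=T^{-1}K$, and $F_n=G_n$ near this set. So $(T_n,F_n)$ spans over $K$. ∎

## 5. Proof of Theorem A

The openness assertions rest on a standard compactness argument of Lasota–Yorke type [LY].

**Lemma 8.**

*(a) Let $T_n\to T$ in $\operatorname{Exp}(M)$. Suppose that $T_{n*}F_n=\Lambda_nF_n$, where $F_n:M\to\mathbb C^p$ has $L^2$-orthonormal components and all eigenvalues of the complex matrices $\Lambda_n$ have modulus $\ge\varepsilon>0$. Then a subsequence of $(F_n,\Lambda_n)$ converges.*

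*(b) Let $A\subset\mathbb C$ be closed, with $0\notin A$. The number of resonances of $T$ in $A$, counted with multiplicity, is upper semicontinuous in $T$.*

*Proof.* (a) Put $C=\sup_n\|T_{n*}1\|_\infty$. By Cauchy–Schwarz, $\|T_{n*}\|_{L^2\to L^2}\le\sqrt C$, so the $\Lambda_n$ are bounded. Since $|\det\Lambda_n|\ge\varepsilon^p$, their inverses are bounded too.

Measure derivatives in the metric $\sum_{j<L}|DT^jv|^2$, with $L$ large. In this metric the inverse branches of the $T_n$ contract by a common factor $\theta<1$. The chain rule gives, uniformly in $n$,
$$\|\nabla^\ell T_{n*}f\|_\infty\le C\theta^\ell\|\nabla^\ell f\|_\infty+C_\ell\|f\|_{C^{\ell-1}}.$$
Apply this to $F_n=\Lambda_n^{-1}T_{n*}F_n$. For every large $\ell$, the first term on the right can be absorbed, which gives $\|F_n\|_{C^\ell}\le C'_\ell\|F_n\|_{C^{\ell-1}}$.

The interpolation inequality $\|f\|_{C^{\ell-1}}\le\eta\|f\|_{C^\ell}+C_{\ell,\eta}\|f\|_{L^2}$, with $\eta$ small, now bounds $F_n$ in $C^\ell$. Conclude by Arzelà–Ascoli.

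(b) Suppose that $T_n\to T$ and that each $T_n$ has at least $p$ resonances in $A$. Then $T_{n*}$ has a $p$-dimensional invariant subspace with spectrum in $A$. Apply (a) to orthonormal bases of these subspaces. The limit spans such a subspace for $T_*$. ∎

### Part 1

*Density.* Let $T\in\operatorname{Exp}(M)\setminus\mathcal S$. Take the sum of the generalized eigenspaces for the resonances $\lambda\ne1$ with $|\lambda|\ge\delta$. It is invariant under conjugation, so it has a real basis, with $p$ elements say. This basis gives an eigenframe $(T,F,\Lambda)$. We have $\int F=0$ because $\Lambda-I$ is invertible.

Choose real matrices $\Lambda_n\to\Lambda$ with $p$ distinct eigenvalues, all different from 1 and of modulus $>\delta$. To do so, dilate $\Lambda$ slightly and then perturb it. By Proposition 4, these eigenvalues are resonances of maps $T_n\to T$.

Counting the resonance 1, each $T_n$ has at least $p+1$ distinct resonances of modulus $\ge\delta$. By Lemma 8(b) it has at most $p+1$, counted with multiplicity. So $T_n\in\mathcal S$.

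*Openness.* Let $T_0\in\mathcal S$. Centre a closed disc at each of its resonances of modulus $\ge\delta$. Give the discs a common radius, so small that they are disjoint and contain neither $0$ nor any other resonance of $T_0$. Apply Lemma 8(b) to each disc, and to $\{|z|\ge\delta\}$ with the open discs removed. We get an open neighbourhood $\mathcal N$ of $T_0$, on which the degree is constant, such that:

> $(\ast)$ For $T\in\mathcal N$, each disc contains at most one resonance, counted with multiplicity. Every resonance of modulus $\ge\delta$ lies in the interior of a disc.

In particular, $\mathcal N\subset\mathcal S$.

### Part 2

By Part 1, it suffices to show that $\mathcal U\cap\mathcal N$ is open and dense in $\mathcal N$, for each $T_0\in\mathcal S\cap\mathcal E$.

For $T\in\mathcal N$, the map sending a resonance of modulus $\ge\delta$ to the centre of its disc is injective, commutes with conjugation and fixes 1. So a tuple of such resonances is admissible if and only if its tuple of centres is.

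For each of the finitely many admissible tuples $\tau$ of $T_0$, let $\mathcal B_\tau$ be the set of $T\in\mathcal N$ having an admissible tuple with centres $\tau$ and data outside $U$. Then
$$\mathcal N\setminus\mathcal U=\bigcup_\tau\mathcal B_\tau.$$
Since $\mathcal X\setminus U$ is closed, Lemma 8(a), applied to each normalized state, shows that $\mathcal B_\tau$ is closed in $\mathcal N$. It remains to show that $\mathcal B_\tau$ has empty interior.

Let $T\in\mathcal B_\tau$, and let $(\lambda_j)$ be its tuple with centres $\tau$. Form $F:M\to\mathbb R^r$ by listing a real state for each real $\lambda_j$, and the real and imaginary parts of a state for each non-real $\lambda_j$. Then $T_*F=\Lambda F$, where $\Lambda$ is block diagonal. Its blocks are the real $\lambda_j$ and, for each non-real $\lambda_j=a+ib$, the matrix
$$\begin{pmatrix}a&-b\\ b&a\end{pmatrix}.$$
The components of $F$ are independent, because the chosen states and the conjugates of the non-real ones have distinct eigenvalues. So $(T,F,\Lambda)$ is an eigenframe.

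By Proposition 7, there is an arbitrarily close eigenframe $(T',F',\Lambda)$ such that $T'\in\mathcal N$ and $(T',F')$ spans. The function $F'$ lists states of $T'$ for the same $\lambda_j$, so $(F',\Lambda)$ represents a point of $\mathcal X$.

The set $U$ is dense, and the quotient maps onto the spaces of lines are open. Hence there are $(F_n,\Lambda_n)\to(F',\Lambda)$, of the same form, that represent points of $U$. If $n_0=1$, the first block of $\Lambda_n$ is still 1. The components of $F_n$ belonging to all other blocks have zero integral. Thus $(\Lambda_n-I)\int F_n=0$.

Corollary 2 gives $T_n\to T'$ with $T_{n*}F_n=\Lambda_nF_n$. So $T_n$ has a tuple of resonances in the discs of $\tau$ with data in $U$. By $(\ast)$ it has no other resonances in these discs. Therefore $T_n\notin\mathcal B_\tau$, and Part 2 follows.

### Part 3

Suppose that $n_2=0$ and $n_1\le1$. Assume that maps $T_n\notin\mathcal U$ converge to $T\in\mathcal U$, and choose for each $T_n$ an admissible tuple violating the definition of $\mathcal U$. By Lemma 8(a), we may assume that these tuples converge, together with normalized real states.

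By Lemma 8(b) and the simplicity of 1, an entry different from 1 cannot tend to 1. So the limit tuple is admissible. It is therefore simple, with data in $U$. By Lemma 8(b) and the openness of $U$, the same holds for large $n$, a contradiction.

Finally, the degree was used only through Proposition 7. If $n_1=n_2=0$, then $F$ is a nowhere vanishing scalar function by (R). So $(T,F)$ already spans, and Proposition 7 is not needed. ∎

## 6. Proof of Theorem B

Take $\mathcal N$ as in $(\ast)$. For each disc, consider the maps in $\mathcal N$ that have in this disc a resonance of modulus $\ge\delta$ whose state is not regular. Regularity is an open condition, so this set is closed in $\mathcal N$ by Lemma 8(a).

To see that it has empty interior, it suffices to approximate any $(T,f,\lambda)$ with $T_*f=\lambda f$ by such triples with regular states. We regard the triple as an eigenframe, with values in $\mathbb R$ if $\lambda$ is real and in $\mathbb C=\mathbb R^2$ otherwise.

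*Step 1: adjusting $\lambda$.* For each of the finitely many fixed points $x$ of $T$, let $g$ be the inverse branch fixing $x$. Let $\alpha_x$ be the operator induced by $h\mapsto(h\circ g)|\det Dg|$ on 1-jets at $x$. Its eigenvalues are $|\det Dg(x)|$ and the products of this number with the eigenvalues of $Dg(x)$. All have modulus less than 1.

We may assume that $\lambda$ is not an eigenvalue of any $\alpha_x$. This is automatic if $\lambda=1$, and otherwise we move $\lambda$ by Proposition 4. The $\alpha_x$ are not affected, now or below, because Lemma 3 changes neither the fixed points nor the germs of the map at them. Indeed, in that lemma $T_n=T$ outside $T^{-N}B$, and both maps send $T^{-N}B$ to a set disjoint from it.

*Step 2: prescribing 1-jets.* Let $B$ be any $N$-base. We claim that elements of $\mathcal H$ have arbitrary 1-jets at any given point $y$. Put $x=Ty$. The claim follows from Lemma 5(b), unless $T^{-1}x=\{x,y\}$.

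In that case $x$ is fixed, so $x\notin B$. Also $\{x\}$ is free, by Lemma 5(b) with $y_0=y$. Near $x$, every $H\in\mathcal H$ satisfies $T_*H=\lambda H$. If $g'$ is the inverse branch from $x$ to $y$, this gives
$$j^1_x\big((H\circ g')\,|\det Dg'|\big)=(\lambda-\alpha_x)\,j^1_xH.$$
The right side is arbitrary by Step 1, and hence so is $j^1_yH$.

*Step 3: transversality.* By compactness, one finite-dimensional space $V\subset\mathcal H$ realizes all 1-jets at every point. On $V\times M$, the map $(H,y)\mapsto(f+H)(y)$ is then transverse to $0$. In the real case, $(H,y)\mapsto d(f+H)(y)$ is also transverse to the zero section. By Sard's theorem in its parametric form [H, Chapter 3], $f+H$ is regular for almost every $H\in V$.

Now repeat the proof of Proposition 7, using this statement in place of Lemma 6. Replace "spans over $K$" by "is regular at every point of $T^{-1}K$". This condition is also open, and it depends only on the state near $T^{-1}K$, so the proof applies unchanged. ∎

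## 7. The set $\mathcal U$ need not be open

Let $M$ be the unit circle, $(n_0,n_1,n_2)=(0,0,1)$ and $\delta=1/5$. Let $U$ be the open dense subset of $\mathcal X$ defined by $|\lambda|\ne1/4$. Consider the Blaschke products
$$T_t(z)=e^{it}z\left(\frac{2z+1}{z+2}\right)^2.$$
They have degree $3=d+r$, and $|T_t'(z)|=1+6|z+2|^{-2}>1$ on the circle. Put $\mu=T_t'(0)=e^{it}/4$.

The resonances of $T_t$ are $1$ and the numbers $\mu^\ell,\bar\mu^\ell$ for $\ell\ge1$. This is proved in [BJS] on a space of analytic functions, and it can be checked on $C^\infty$ as follows. We have $\langle T_{t*}z^\ell,z^j\rangle=\langle z^\ell,T_t(z)^j\rangle$. So for $\ell\ge1$, the function $T_{t*}z^\ell$ is a polynomial with leading term $\bar\mu^\ell z^\ell$. Also $T_{t*}1=1$. Taking conjugates, we see that $T_{t*}$ is triangular on trigonometric polynomials, with the stated eigenvalues. The projection in (R) for any other resonance would vanish on this dense subspace, which is impossible.

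Thus $T_0$ has no non-real resonance, and belongs to $\mathcal U$ vacuously. For $0<t<\pi$, the map $T_t$ has the non-real resonance $e^{it}/4$, so $T_t\notin\mathcal U$. Hence $\mathcal U$ is not open.
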